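\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kernel}{\mathrm{Ker}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Index}{\mathrm{Index}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\BC}{\mathbb C}
\newcommand{\BT}{\mathbb T}
\newcommand{\BD}{\mathbb D}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
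\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wtil}[1]{\widetilde{#1}}

\begin{document}

\title[Toeplitz-like operators with non-rational symbols]{A Toeplitz-like operator with non-rational unbounded symbol: the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B35, 47A53; Secondary 47A68}
\keywords{unbounded Toeplitz operator, essential spectrum, connectedness, Smirnov class}

\begin{abstract}
Groenewald, ter Horst, Jaftha and Ran determined the spectrum of a Toeplitz-like operator on $H^p$ whose symbol is rational with poles on the unit circle. We extend this operator to all symbols $\om$ with $\log^+|\om|\in L^1$. Its spectrum and essential spectrum are shown to be connected in the Riemann sphere, where $\infty$ is added if $\om$ is unbounded. For piecewise continuous symbols with poles of any finite positive order we compute the essential spectrum, and we show that both restrictions on the order are needed. For symbols with jumps, zeroes and poles of power type we also find the point, residual and continuous spectrum.
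\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the study of the Toeplitz-like operators introduced by Groenewald, ter Horst, Jaftha and Ran in \cite{G1}. For a rational symbol $\om$, possibly with poles on the unit circle $\BT$, they proved in \cite{G2} that the essential spectrum equals $\om(\BT)$, and they described the parts of the spectrum by counting zeroes and poles. Our aim is to remove the assumption that $\om$ is rational.

We first define the operator. Throughout, $1<p<\infty$, $1/p+1/p'=1$, and $\BP$ is the Riesz projection. Let $N^+$ be the Smirnov class of the unit disc $\BD$, viewed as a space of functions on $\BT$, and put $N^-=\{\ov{zF}\mid F\in N^+\}$. Write $\cL$ for the set of measurable functions $\om$ on $\BT$ with $\log^+|\om|\in L^1$. For $\om\in\cL$ we define $T_\om\,(H^p\to H^p)$ by
\begin{equation}\label{Def}
\Dom(T_\om)=\{x\in H^p\mid \om x=h+y \mbox{ with } h\in H^p,\ y\in N^-\},\qquad T_\om x=h.
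\end{equation}
This operator is closed and densely defined. It is the usual Toeplitz operator if $\om$ is bounded, and it is the operator of \cite{G1,G2} if $\om$ is rational. The class $\cL$ cannot be enlarged, because for other measurable $\om$ the domain in \eqref{Def} is $\{0\}$. These facts are verified in Section \ref{S:Basic}.

\medskip
\paragraph{\bf Main results}
The essential spectrum $\si_\ess(T_\om)$ consists of the $\la\in\BC$ for which $T_\om-\la I=T_{\om-\la}$ is not Fredholm. Examples in \cite{G2} show that it can be disconnected in $\BC$. According to our first result, whatever the symbol, the pieces are joined at infinity. We write $\cR(\om)\subset\BC$ for the essential range of $\om$.

\begin{theorem}\label{T:main1}
Let $\om\in\cL$.
\begin{itemize}
\item[(i)] We have $\cR(\om)\subset\si_\ess(T_\om)$.
\item[(ii)] If $\om\notin L^\infty$, then $\si_\ess(T_\om)\cup\{\infty\}$ and $\si(T_\om)\cup\{\infty\}$ are connected subsets of the Riemann sphere. If $\om\in L^\infty$, then $\si_\ess(T_\om)$ and $\si(T_\om)$ are connected.
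\item[(iii)] The index of $T_{\om-\la}$ is locally constant on $\BC\setminus\si_\ess(T_\om)$. A point $\la$ of this set lies in the point spectrum, the resolvent set or the residual spectrum according as the index is positive, zero or negative.
\end{itemize}
\end{theorem}

The second result identifies the essential spectrum for piecewise continuous symbols with poles. Let $E\subset\BT$ be finite and let $\om$ be continuous on $\BT\setminus E$. For each $t\in E$ and each of the two signs, assume that one of the following holds as $\theta\downarrow0$.
\begin{itemize}
\item[(a)] $\om(te^{\pm i\theta})$ has a finite limit $\om(t\pm)$.
\item[(b)] $(\om/|\om|)(te^{\pm i\theta})$ has a limit $d(t\pm)$, and for some $\ve>0$ and all small $\theta$
\begin{equation}\label{Growth}
\theta^{-\ve}\leq|\om(te^{\pm i\theta})|\leq\theta^{-1/\ve}.
\end{equation}
In this case we write $\om(t\pm)=\infty$.
\end{itemize}
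To each $t\in E$ we attach a circular arc, a half line or the empty set:
\[
\cA_t=\begin{cases}
\Big\{\la \;\Big|\; \dfrac{\om(t-)-\la}{\om(t+)-\la}\in e^{2\pi i/p}(0,\infty)\Big\} & \mbox{if $\om(t-)$ and $\om(t+)$ are finite},\\[3mm]
\{\om(t-)-s\,e^{2\pi i/p}d(t+)\mid s>0\} & \mbox{if only $\om(t-)$ is finite},\\[1mm]
\{\om(t+)-s\,e^{-2\pi i/p}d(t-)\mid s>0\} & \mbox{if only $\om(t+)$ is finite},\\[1mm]
\emptyset & \mbox{if $\om(t-)=\om(t+)=\infty$}.
\end{cases}
\]
The first set is a line segment if $p=2$, and it is empty if $\om(t-)=\om(t+)$.

\begin{theorem}\label{T:main2}
For $\om$ as above,
\[
\si_\ess(T_\om)=\cR(\om)\cup\bigcup_{t\in E}\cA_t .
\]
In particular, if in addition $\om$ is continuous as a map from $\BT$ to the Riemann sphere, then $\si_\ess(T_\om)=\om(\BT)\cap\BC$ for every $p$.
\end{theorem}

Thus a two-sided pole adds nothing to the essential spectrum, regardless of the directions in which the curve leaves for infinity and returns. Both bounds in \eqref{Growth} are needed. The formula can fail for every prescribed growth that is slower than all powers, while growth faster than all powers gives $\si_\ess(T_\om)=\BC$.

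The third result also classifies the points of the essential spectrum. We say that $\vp$ is of \emph{power type} if there is a finite nonempty set $E\subset\BT$ such that $\vp$ is continuous and without zeroes on $\BT\setminus E$, has an argument $\vt$ that satisfies a H\"older condition on each arc of $\BT\setminus E$, and satisfies
\[
|\vp(te^{\pm i\theta})|\asymp\theta^{\al_t^\pm}\qquad(\theta\downarrow0,\ t\in E)
\]
for certain real numbers $\al_t^\pm$. Here $\asymp$ means that the quotient stays between two positive constants. Put $\al_t=\max\{\al_t^+,\al_t^-\}$ and $\be_t=(\vt(t-)-\vt(t+))/2\pi$, and define
\begin{equation}\label{kl}
\begin{aligned}
k_t&=\Big\lfloor\be_t+\frac{\al_t}{2}+\frac1{p'}\Big\rfloor,&\qquad
l_t&=\Big\lceil\be_t-\frac{\al_t}{2}-\frac1p\Big\rceil,\\
\ka^+&=\sum_{t\in E}k_t,&\qquad \ka^-&=\sum_{t\in E}\min\{k_t,l_t\}.
\end{aligned}
\end{equation}

\begin{theorem}\label{T:main3}
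Suppose that $\om-\la$ is of power type, and let $\al_t$ and $\ka^\pm$ be the associated numbers. Then
\[
\dim\kernel(T_{\om-\la})=\max\{-\ka^+,0\},\qquad
\operatorname{codim}\ov{\Ran(T_{\om-\la})}=\max\{\ka^-,0\}.
\]
The operator $T_{\om-\la}$ is Fredholm if and only if $\ka^-=\ka^+$ and $\al_t\leq0$ for all $t\in E$. Consequently,
\begin{align*}
\la\in\si_{\rm p}(T_\om)&\iff\ka^+<0,\qquad\qquad \la\in\si_{\rm r}(T_\om)\iff\ka^->0,\\
\la\in\rho(T_\om)&\iff\ka^-=\ka^+=0\mbox{ and }\al_t\leq0\mbox{ for all }t\in E,
\end{align*}
and in all other cases $\la$ is in the continuous spectrum $\si_{\rm c}(T_\om)$.
\end{theorem}

Suppose, for instance, that $\om$ is nonconstant, real analytic off a finite set, and given on each side of each exceptional point by a convergent series $\sum_{j\geq j_0}c_j\theta^{j/N}$. This covers the piecewise algebraic symbols. For every $\la$, either $\om-\la$ is of power type, or it vanishes on an arc, and then $\la\in\si_{\rm c}(T_\om)$ by Proposition \ref{P:Coburn}. So every point of $\BC$ is classified.

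To recover the rational case, write $\om-\la=\vp_1\prod_t(1-z/t)^{d_t}$, where $\vp_1$ has no zeroes or poles on $\BT$. Then $\al_t=d_t$ and $\be_t=n_t+d_t/2$, with integers $n_t$ that add up to the winding number of $\vp_1$. Hence $k_t=n_t+d_t$ and $l_t=n_t$. It follows that $\ka^+$ is the number of zeroes of $\om-\la$ in $\ov\BD$ minus the number of poles in $\ov\BD$, and $\ka^-$ is the number of zeroes in $\BD$ minus the number of poles in $\ov\BD$. This gives the spectral formulas of \cite[Theorems 1.1 and 1.2]{G2}.

\medskip
\paragraph{\bf Discussion of the literature}
The sequels to \cite{G2} treat the adjoint \cite{G3} and rational matrix symbols; see \cite{G4,G5}. In \cite{G5} the essential spectrum and the resolvent set are obtained by state space methods. We consider scalar symbols only. Constant diagonal matrices show that Theorem \ref{T:main1}(ii) has no matrix analogue.

The classical operator $T_\om^{\rm cl}x=\BP(\om x)$ has the smaller domain $\{x\in H^p\mid\om x\in L^p\}$. Castrigiano \cite{Cas} found the parts of its spectrum for rational symbols and $p=2$. For non-rational symbols, Rovnyak \cite{Rov} studied the real-valued case, and C\^amara, Malheiro and Partington \cite{CMP} described kernels by means of factorizations. Parts (i) and (ii) of Theorem \ref{T:main1} hold for the closure of $T_\om^{\rm cl}$ as well; see Remark \ref{R:cl}. Definition \eqref{Def} is modelled on Sarason's treatment of co-analytic symbols in \cite{Sar}.

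For bounded symbols, parts (i) and (iii) of Theorem \ref{T:main1} go back to Hartman and Wintner \cite{HW} and to Coburn \cite{Cob}. Widom \cite{W64,W66} proved that the spectrum is connected, and Douglas \cite[Theorem 7.45]{Dou} did so for the essential spectrum on $H^2$. B\"ottcher and Silbermann \cite[p.~70]{BS} ask whether the essential spectrum on $H^p$ is connected, and the question is repeated in \cite{G2}. The bounded case of Theorem \ref{T:main1}(ii) gives a positive answer, which we have not found in the literature. The idea of continuing the resolvent by a differential equation in the spectral parameter is Widom's, and its use for the essential spectrum is due to Douglas. What we add is a way to carry it out for every $p$ and every $\om\in\cL$.

For bounded symbols Theorem \ref{T:main2} is the theorem of Gohberg and Krupnik; see \cite[Chapter 9]{GK} or \cite[Chapter 5]{BS}. Our proof uses the sufficiency part of their Fredholm criterion, and their method of factoring out jumps by powers of $1-z/t$.

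\medskip
\paragraph{\bf Overview}
Five sections follow this introduction. Section \ref{S:Basic} contains the properties of $T_\om$ that hold for all symbols. Theorem \ref{T:main1} is proved in Section \ref{S:Conn}, and Theorems \ref{T:main2} and \ref{T:main3} in Section \ref{S:Spec}. The last two sections consist of examples. They show that \eqref{Growth} cannot be dropped and that, in contrast with the rational case, the spectrum may depend on $p$.

\section{Preliminaries and general results concerning $T_\om$}\label{S:Basic}

We use the following standard facts; see \cite[Chapters II and III]{Gar}. The class $N^+$ is an algebra whose invertible elements are the outer functions. A nonzero $F\in N^+$ has $\log|F|\in L^1$, and $N^+\cap L^r=H^r$. Hence $N^-\cap L^1$ consists of the integrable functions whose Fourier coefficients of nonnegative index vanish, and $N^-$ is invariant under multiplication by conjugates of functions in $N^+$. If $F=\sum F_iz^i\in N^+$ and $j\geq0$, then $F-\sum_{i\leq j}F_iz^i\in z^{j+1}N^+$, that is,
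\begin{equation}\label{Taylor}
z^j\ov F-\sum_{i=0}^j\ov{F_i}\,z^{j-i}\in N^-.
\end{equation}
For $f\in L^1$ we let $\BP f$ be the analytic function $\sum_{j\geq0}\widehat f(j)z^j$. Kolmogorov's weak type inequality and the density of the trigonometric polynomials give
\begin{equation}\label{Kolm}
\BP f\in N^+,\quad f-\BP f\in N^-,\quad \big|\{|\BP f|\geq s\}\big|=o(1/s)\quad(s\to\infty).
\end{equation}

The dual of $H^p$ is identified with $H^{p'}$ through $\langle x,f\rangle=\int x\ov f$, with normalized measure. We write $\cP_k$ for the polynomials of degree at most $k$, with $\cP_k=\{0\}$ for $k<0$. A closed operator is Fredholm if its kernel has finite dimension and its range has finite codimension. The range is then closed, and both Fredholmness and the index are stable under small bounded perturbations \cite[Section IV.5]{Kato}.

\begin{lemma}\label{L:rat}
Let $n\in\BZ$ and $F\in N^+\cap z^nN^-$. If $q$ is a nonzero polynomial with $qF\in L^1$, then $qF\in\cP_{n+\deg q-1}$.
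\end{lemma}

\begin{proof}[\bf Proof]
The integrable function $qF$ lies in $N^+\cap z^{n+\deg q}N^-$. So its $j$-th Fourier coefficient vanishes unless $0\leq j<n+\deg q$.
\end{proof}

In \cite{G1,G2} the operator with rational symbol $\om$ maps $x$ to $\BP f$ whenever $\om x=f+\varrho$ with $f\in L^p$ and $\varrho\in\Rat_0(\BT)$. The latter is the space of strictly proper rational functions with all poles on $\BT$.

\begin{proposition}\label{P:basic}
Let $\om$ be measurable. If $\om\notin\cL$, then the domain in \eqref{Def} is $\{0\}$. If $\om\in\cL$, then the following hold.
\begin{itemize}
\item[(i)] $T_\om$ is well defined, closed and densely defined, and it extends $T_\om^{\rm cl}$. It is the adjoint of the operator $T_{\ov\om}^{\rm cl}$ on $H^{p'}$.
\item[(ii)] $T_{\om+\chi}=T_\om+T_\chi$ for $\chi\in L^\infty$.
\item[(iii)] If $x\in\Dom(T_\om)$, then $zx\in\Dom(T_\om)$ and $T_\om(zx)-zT_\om x$ is constant.
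\item[(iv)] For $n\in\BZ$, the operator $T_{z^n\om}$ is Fredholm if and only if $T_\om$ is, and then $\Index(T_{z^n\om})=\Index(T_\om)-n$.
\item[(v)] For rational $\om$, the operator $T_\om$ coincides with that of \cite{G1,G2}.
\end{itemize}
\end{proposition}

\begin{proof}[\bf Proof]
If $\om x=h+y$ as in \eqref{Def} and $x\neq0$, then $\om=(h+y)/x\in\cL$. This proves the first claim. Now let $\om\in\cL$, and let $a$ be an outer function with $|a|=1/(1+|\om|)$.

(i) Since $H^p\cap N^-=\{0\}$, the operator is well defined. It clearly extends $T^{\rm cl}_\om$, whose domain is the dense subspace $aH^p$. For $x,h\in H^p$ we have $\om x-h\in N^-$ if and only if the $L^p$ function $\ov a(\om x-h)$ is in $N^-$. This in turn means that $\langle x,\BP(\ov\om af)\rangle=\langle h,af\rangle$ for all $f\in H^{p'}$. So $T_\om=(T_{\ov\om}^{\rm cl})^*$, and in particular $T_\om$ is closed.

(ii) This holds because $\chi x-\BP(\chi x)\in N^-$ for all $x\in H^p$.

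(iii), (iv) We have $zN^-=\BC+N^-$, which gives (iii). Together with $z^{-1}N^-\subset N^-$ it shows that $H^p+N^-$ is invariant under multiplication by $z$ and $z^{-1}$. Thus all $T_{z^n\om}$ have the same domain, and $T_{z^{-1}\om}=T_{z^{-1}}T_\om$. As $T_{z^{-1}}$ is surjective with a one-dimensional kernel, (iv) follows.

(v) Since $\Rat_0(\BT)\subset N^-$, our operator extends that of \cite{G1}. Conversely, let $T_\om x=h$. Write $\om=\om_1+s/q$ with $\om_1\in L^\infty$ and $s/q\in\Rat_0(\BT)$, where $q$ has all its roots on $\BT$. Put $h_1=h-\BP(\om_1x)$ and $\varrho=sx/q-h_1$. Then $\varrho\in N^+\cap N^-$ and $q\varrho\in L^p$, so $\varrho\in\Rat_0(\BT)$ by Lemma \ref{L:rat}. Finally, $\om x=(\om_1x+h_1)+\varrho$ and $\BP(\om_1x+h_1)=h$.
\end{proof}

The next result extends the theorems of Coburn and of Hartman and Wintner. For bounded symbols, the formulation in (i) is due to Vukoti\'c \cite{Vuk}.

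\begin{proposition}\label{P:Coburn}
Let $\vp\in\cL$.
\begin{itemize}
\item[(i)] If $\vp\neq0$, then $T_\vp$ is injective or its range contains all polynomials.
\item[(ii)] If $T_\vp$ is Fredholm, then $1/\vp\in L^\infty$, and $T_\vp$ is injective or surjective.
\item[(iii)] If $\vp\neq0$ vanishes on a set of positive measure, then $0\in\si_{\rm c}(T_\vp)$.
\end{itemize}
\end{proposition}

\begin{proof}[\bf Proof]
(i) Let $0\neq x\in\kernel(T_\vp)$. Then $0\neq\vp x\in N^-$, so $\vp x=\ov{z^dF}$ with $d\geq1$, $F\in N^+$ and $F(0)\neq0$. By \eqref{Taylor}, $T_\vp(z^{d+j}x)$ is a polynomial of degree exactly $j$, for each $j\geq0$.

(ii) Let $Q$ be a bounded projection of $H^p$ onto $\kernel(T_\vp)$. As the range is closed, $\|x\|\leq C(\|T_\vp x\|+\|Qx\|)$ on the domain. Let $a$ be outer with $|a|=1/(1+|\vp|)$, and take $x=z^nau$ with $u\in H^p$. These functions tend weakly to $0$ as $n\to\infty$, and $Q$ has finite rank. Hence $\|au\|_p\leq C'\|\vp au\|_p$ with $C'=C\|\BP\|$. Let $B=\{|\vp|<1/(2C')\}$. Choose $u$ outer with modulus $1$ on $B$ and $\delta$ elsewhere, and let $\delta\downarrow0$. We get $\|a1_B\|_p\leq\frac12\|a1_B\|_p$, so $B$ is a null set. The second claim now follows from (i).

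(iii) A function in $N^\pm$ that vanishes on a set of positive measure is zero. Thus $\vp x\in N^-$ with $x\in H^p$ forces $\vp x=0$, and then $x=0$. If $f\in H^{p'}$ annihilates $T_\vp(aH^p)$, then $\ov{\vp a}f\in N^-$, and $f=0$ in the same way. So $T_\vp$ is injective with dense range. By (ii) it is not surjective.
\end{proof}

We end this section with a formula for the inverse. It is familiar from Wiener--Hopf factorization when the symbol is bounded.

\begin{proposition}\label{P:inverse}
Let $\vp\in\cL$, assume $T_\vp$ is bijective, and put $g=T_\vp^{-1}1$. Then $g(0)\neq0$, there is an outer function $m\in H^{p'}$ with $\vp g\ov m=1$, and
\begin{equation}\label{Inv}
(T_\vp^{-1}\BP f)(\zeta)=g(\zeta)\,\BP(\ov mf)(\zeta)\qquad(f\in L^p,\ \zeta\in\BD).
\end{equation}
\end{proposition}

\begin{proof}[\bf Proof]
We have $\vp g=\ov F$ with $F\in N^+$ and $F(0)=1$. If $g(0)=0$, then $g/z$ is a nonzero element of $\kernel(T_\vp)$. So $g(0)\neq0$.

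Let $\sum m_iz^i$ be the Taylor series of $1/F$ at $0$. For $j\geq0$ put $M_j=\sum_{i\leq j}m_iz^i$ and $v_j=z^j\ov{M_j}\in\cP_j$. The Taylor coefficients of $FM_j$ up to order $j$ are $1,0,\dots,0$. Hence $\vp gv_j=z^j\ov{FM_j}\in z^j+N^-$ by \eqref{Taylor}, so that
\[
T_\vp^{-1}z^j=gv_j\qquad(j\geq0).
\]
The functional $h\mapsto(T_\vp^{-1}h)(0)/g(0)$ is bounded on $H^p$ and sends $z^j$ to $\ov{m_j}$. It is therefore represented by a function $m\in H^{p'}$ with Taylor coefficients $m_j$. Then $Fm=1$ on $\BD$. So $m$ is outer and $\vp g\ov m=1$.

Since $v_j=\BP(\ov mz^j)$, formula \eqref{Inv} holds for $f=z^j$ with $j\geq0$. For $j<0$ both sides vanish. Both sides depend continuously on $f\in L^p$, which completes the proof.
\end{proof}

\section{The essential spectrum is connected in the Riemann sphere}\label{S:Conn}

In this section we prove Theorem \ref{T:main1}. Fix $\vp\in\cL$ and $\chi\in L^\infty$. Let $\cD$ be the Banach space $\Dom(T_\vp)$ with the graph norm, and consider the bounded operators
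\[
A(\mu)=T_{\vp-\mu\chi}=T_\vp-\mu T_\chi:\cD\to H^p\qquad(\mu\in\BC).
\]
The set $U$ on which $A(\mu)$ is bijective is open, and $A(\mu)^{-1}$ is analytic on $U$. Put $g_\mu=A(\mu)^{-1}1$. Differentiating $A(\mu)g_\mu=1$ gives $\partial_\mu g_\mu=A(\mu)^{-1}\BP(\chi g_\mu)$. Apply Proposition \ref{P:inverse} to $\vp-\mu\chi$, with $f=\chi g_\mu$. This yields
\begin{equation}\label{ODE}
\partial_\mu g_\mu(\zeta)=g_\mu(\zeta)\,\BP\Big(\frac{\chi}{\vp-\mu\chi}\Big)(\zeta)\qquad(\mu\in U,\ \zeta\in\BD).
\end{equation}

\begin{lemma}\label{L:fill}
Let $\Gamma\subset U$ be a piecewise smooth Jordan curve with inner domain $G$. If $1/(\vp-\mu\chi)\in L^\infty$ for all $\mu\in G$, then $G\subset U$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $x$ be analytic near $\Gamma$, with values in a Banach space. We say that $x$ \emph{extends} if it agrees near $\Gamma$ with a function that is analytic in a neighborhood of $\ov G$.

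\smallskip
\paragraph{\it Step 1.}
We claim that $x$ extends if $\ell\circ x$ extends for all $\ell$ in a family of bounded functionals that separates points. Put
\[
X(\mu)=\frac1{2\pi i}\int_\Gamma\frac{x(\nu)}{\nu-\mu}\,d\nu,\qquad
Y(\mu)=\frac1{2\pi i}\int_\Gamma\frac{x(\nu)-x(\mu)}{\nu-\mu}\,d\nu .
\]
For $\mu\notin\ov G$, each $\ell$ annihilates $X(\mu)$ by Cauchy's theorem, so $X(\mu)=0$. The function $Y$ is analytic in a connected neighborhood of $\Gamma$. It equals $X=0$ outside $\Gamma$ and $X-x$ inside $\Gamma$. Hence $Y=0$, and $X$ continues $x$ to $G$.

\smallskip
\paragraph{\it Step 2.}
Next we show that the $\cD$-valued function $g_\mu$ extends. The set $V$ of all $\mu$ with $1/(\vp-\mu\chi)\in L^\infty$ is open, and $1/(\vp-\mu\chi)$ is an analytic $L^\infty$-valued function on $V$. By assumption and Proposition \ref{P:Coburn}(ii), $V$ contains $\ov G$, and hence a simply connected neighborhood of $\ov G$. For fixed $\zeta\in\BD$ the last factor in \eqref{ODE} has a primitive $\Psi$ on that neighborhood. By \eqref{ODE}, $g_\mu(\zeta)e^{-\Psi(\mu)}$ is constant near $\Gamma$. So $g_\mu(\zeta)$ extends for each $\zeta$, and Step 1 applies.

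\smallskip
\paragraph{\it Step 3.}
Put $x_j(\mu)=A(\mu)^{-1}z^j$ for $j\geq0$. By Proposition \ref{P:basic}(iii) and the closed graph theorem, multiplication by $z$ is bounded on $\cD$. Moreover, $A(\mu)(zx_j(\mu))=z^{j+1}+c_j(\mu)$ for a scalar $c_j(\mu)$. Therefore
\[
c_j(\mu)=\big(A(\mu)(zx_j(\mu))\big)(0),\qquad x_{j+1}(\mu)=zx_j(\mu)-c_j(\mu)x_0(\mu).
\]
Since $x_0$ extends by Step 2, induction shows that every $x_j$ extends.

The functionals $R\mapsto(Rz^j)(\zeta)$, with $j\geq0$ and $\zeta\in\BD$, separate the bounded operators $R:H^p\to\cD$. By Step 1, $A(\mu)^{-1}$ extends to an analytic operator function $R(\mu)$. The identities $A(\mu)R(\mu)=I$ and $R(\mu)A(\mu)=I$ hold near $\Gamma$, and hence on $G$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main1}]
Parts (i) and (iii) follow from Proposition \ref{P:Coburn}(ii), applied to $\om-\la$, and from the stability of the index.

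For (ii), let $\Sigma$ be either $\si_\ess(T_\om)$ or $\si(T_\om)$, with $\infty$ added if $\om\notin L^\infty$. This is a compact subset of the sphere. Suppose it is disconnected. Then there is a simple closed polygon $\Gamma\subset\BC\setminus\Sigma$ with points of $\Sigma$ on both sides. Let $G$ be its inner domain.

On $\Gamma$ the index of $T_{\om-\la}$ has a constant value $n$, and $n=0$ in the case of the full spectrum. By Propositions \ref{P:basic}(iv) and \ref{P:Coburn}(ii), $T_{z^n(\om-\la)}$ is bijective for $\la\in\Gamma$. Conversely, any $\la\in\BC$ for which this operator is bijective lies outside $\Sigma$.

We first show that $\cR(\om)$ lies on one side of $\Gamma$. Take $\vp=z^n\om$ and $\chi=z^n$. Since $g_\la(0)\neq0$ on the compact set $\Gamma$, we have $g_\la(\zeta)\neq0$ for all $\la\in\Gamma$ and all $\zeta$ near $0$. Let $B=\{t\in\BT\mid\om(t)\in G\}$. By (i), $\Gamma$ has positive distance to $\cR(\om)$. So \eqref{ODE} and Fubini's theorem give
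\[
\frac1{2\pi i}\int_\Gamma\frac{\partial_\la g_\la(\zeta)}{g_\la(\zeta)}\,d\la
=\BP\Big(\frac1{2\pi i}\int_\Gamma\frac{d\la}{\om-\la}\Big)(\zeta)=-(\BP1_B)(\zeta).
\]
The left-hand side is an integer, so the analytic function $\BP1_B$ is constant. As $1_B$ is real, it is constant almost everywhere. Two cases remain.

If $B$ is a null set, then $\cR(\om)\cap G=\emptyset$. By Lemma \ref{L:fill}, $T_{z^n(\om-\la)}$ is bijective for all $\la\in G$. Thus $\Sigma\cap G=\emptyset$, a contradiction.

If $B$ has full measure, then $\om$ is bounded, $\cR(\om)\subset G$ and $\infty\notin\Sigma$. Fix $\la_0\in G$. The map $\la\mapsto\mu=1/(\la-\la_0)$ sends $\Gamma$ to a Jordan curve $\Gamma'$, and it sends the exterior of $\Gamma$, including $\infty$, onto the inner domain of $\Gamma'$. Now take $\vp=z^n$ and $\chi=z^n(\om-\la_0)$. Then
\[
\vp-\mu\chi=-\mu z^n(\om-\la)\qquad(\mu\neq0),
\]
while for $\mu=0$ the symbol is $z^n$. So Lemma \ref{L:fill} applies to $\Gamma'$. It shows that $\Sigma$ has no points outside $\Gamma$, again a contradiction.
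\end{proof}

\begin{remark}\label{R:cl}
By Proposition \ref{P:basic}(i) and reflexivity, $T_\om^{\rm cl}$ is closable in $H^p$, and its closure is the adjoint of the operator $T_{\ov\om}$ on $H^{p'}$. Passing to the adjoint replaces the spectrum and the essential spectrum by their complex conjugates. Hence parts (i) and (ii) of Theorem \ref{T:main1} also hold for the closure of $T_\om^{\rm cl}$.
\end{remark}

\section{The spectrum of $T_\om$ for piecewise continuous symbols}\label{S:Spec}

In this section we prove Theorems \ref{T:main2} and \ref{T:main3}. Both proofs use an explicit factorization. Let $E\subset\BT$ be finite and nonempty. We call $\vp=|\vp|e^{i\vt}$ \emph{admissible} if
\begin{itemize}
\item $\vt$ is real and continuous on $\BT\setminus E$, with finite one-sided limits on $E$;
\item $|q|\leq|\vp|\leq1/|q|$ for some nonzero polynomial $q$ with all its roots in $E$.
\end{itemize}
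As before, $\be_t=(\vt(t-)-\vt(t+))/2\pi$.

Put $e_t=1-z/t$, and let $\vt_t(te^{i\theta})=\theta-\pi$ for $0<\theta<2\pi$. For real $\be$ the principal power $e_t^\be$ is outer, with argument $\be\vt_t/2$ on $\BT$. The function $v=\vt-\sum_t\be_t\vt_t$ is continuous on $\BT$. Let $\wtil v$ be its conjugate function. By Zygmund's theorem \cite[Chapter III]{Gar},
\begin{equation}\label{Zyg}
e^{r|\wtil v|}\in L^1\quad\mbox{for all $r>0$ and all real }v\in C(\BT).
\end{equation}
The function $w=\exp((\wtil v-iv)/2)$ is outer, and $w/\ov w=e^{-iv}$. Let $b$ be outer with $|b|=|\vp|^{-1/2}$. Then
\begin{equation}\label{g0m0}
g_0=bw\prod_{t\in E}e_t^{-\be_t}\quad\mbox{and}\quad m_0=bw^{-1}\prod_{t\in E}e_t^{\be_t}
\quad\mbox{are outer, with}\quad\vp g_0\ov{m_0}=1.
\end{equation}

By \eqref{Zyg} and admissibility, for large $N$ we have $e_t^Ng_0\in L^p$ and $e_t^N/g_0\in L^{p'}$ near $t$. The latter implies that $e_t^kg_0\notin L^p$ near $t$ if $k<-N$. So there is a smallest integer $k_t$ such that $e_t^{k_t}g_0\in L^p$ near $t$. For symbols of power type this will turn out to be the number in \eqref{kl}. Put $K=\sum_tk_t$. Since $e_t/\ov{e_t}=-z/t$, there is a unimodular constant $c$ such that
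\begin{equation}\label{gm}
g=c\,g_0\prod_{t\in E}e_t^{k_t}\in H^p\quad\mbox{and}\quad m=m_0\prod_{t\in E}e_t^{-k_t}
\quad\mbox{satisfy}\quad\vp g\ov m=z^K.
\end{equation}
Near $t\in E$ we have
\begin{equation}\label{moduli}
|g|\asymp|\vp|^{-1/2}e^{\wtil v/2}|z-t|^{k_t-\be_t},\qquad
|m|\asymp|\vp|^{-1/2}e^{-\wtil v/2}|z-t|^{\be_t-k_t}.
\end{equation}

\begin{lemma}\label{L:ker}
Let $\vp$ be admissible. Then $\kernel(T_{z^n\vp})=g\cP_{-K-n-1}$ for all $n\in\BZ$. If $T_\vp$ is Fredholm, then $\Index(T_\vp)=-K$ and $m\in H^{p'}$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $x\in H^p$ and $F=x/g\in N^+$. By \eqref{gm}, $x\in\kernel(T_{z^n\vp})$ if and only if $F\in z^{-K-n}N^-$. This holds when $F\in\cP_{-K-n-1}$. Conversely, assume it holds. There is a nonzero polynomial $q$ with all its roots in $E$ and $q/g\in L^{p'}$. By Lemma \ref{L:rat}, $qF$ is a polynomial. Since $gF\in L^p$, the minimality of the $k_t$ excludes poles of $F$ in $E$. Thus $F$ is a polynomial, and its degree is less than $-K-n$.

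Now let $T_\vp$ be Fredholm. For $n<-K$ the operator $T_{z^n\vp}$ is Fredholm and not injective, hence surjective, so its index is $-K-n$. By Proposition \ref{P:basic}(iv), $\Index(T_\vp)=-K$, and therefore $T_{z^{-K}\vp}$ is bijective. By \eqref{gm} it maps $g$ to the constant $1/\ov{m(0)}$. Hence $g$ and $m$ are constant multiples of the functions that Proposition \ref{P:inverse} attaches to $z^{-K}\vp$. In particular, $m\in H^{p'}$.
\end{proof}

The following lemma accounts for the arcs and half lines in Theorem \ref{T:main2}. It will be used again in Section \ref{S:Sharp}.

\begin{lemma}\label{L:Baire}
Let $\vp$ be admissible, and let $t\in E$ satisfy $\be_t-1/p\in\BZ$. Let $J$ be a closed arc of length $\theta_0\leq1$ with end point $t$, and assume that
\[
\log|\vp(z)|=o\big(\log(1/|z-t|)\big)\qquad(z\to t,\ z\in J).
\]
Let $X$ be the Banach space of real continuous functions on $\BT$ that vanish off $J$. Then $T_{\vp e^{iu}}$ fails to be Fredholm for a dense set of $u\in X$.
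\end{lemma}

\begin{proof}[\bf Proof]
Parametrize $J$ by the angular distance $\theta$ to $t$. For large $n$, say $n\geq n_0$, let $I_n\subset J$ be the arc $2^{-n}<\theta<2^{1-n}$. Let $\ell_n$ be the mean of $\log|\vp|$ over $I_n$, so that $\ell_n=o(n)$. For real $f\in C(\BT)$ let $\Lambda_n(f)$ be the mean of $\wtil f$ over $I_n$. This is a bounded linear functional. By \eqref{Zyg} and Jensen's inequality, $e^{r|\Lambda_n(f)|}=O(2^n)$ for every $r>0$. Hence
\begin{equation}\label{small}
\Lambda_n(f)=o(n)\quad\mbox{for each fixed }f.
\end{equation}

On the other hand, choose $u\in X$ with $0\leq u\leq1$, such that $u=0$ for $\theta\leq2^{2-n}$ and $u=1$ for $2^{3-n}\leq\theta\leq\theta_0/2$. On $I_n$ the function $\wtil u$ has constant sign, and
\[
|\wtil u|\geq\frac1{2\pi}\int_{2^{3-n}}^{\theta_0/2}\cot\frac s2\,ds .
\]
So there is a $c>0$ such that $\|\Lambda_n|_X\|\geq cn$ for large $n$.

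For positive integers $M$ consider the closed sets
\[
X_M^\pm=\{u\in X\mid\pm\Lambda_n(v+u)\leq\ell_n+M\mbox{ for all }n\geq n_0\}.
\]
If one of them contained a ball with center $u_0$ and radius $\delta>0$, then by \eqref{small}
\[
\delta\|\Lambda_n|_X\|\leq\ell_n+M+|\Lambda_n(v+u_0)|=o(n),
\]
which is impossible. By Baire's theorem, the complement of the union of these sets is dense in $X$.

It remains to show that $u$ belongs to this union if $T_{\vp e^{iu}}$ is Fredholm. The symbol $\vp e^{iu}$ is admissible, with the same numbers $\be_t$ and with $v+u$ in place of $v$. Let $g$, $m$ and $k_t$ refer to this symbol. Then $g\in H^p$, and $m\in H^{p'}$ by Lemma \ref{L:ker}. Since $\be_t-k_t\in1/p+\BZ$, either $k_t-\be_t\leq-1/p$ or $\be_t-k_t\leq-1/p'$. By \eqref{moduli}, the function
\[
|z-t|^{-1}\exp\Big(\frac r2\big(\pm(\wtil v+\wtil u)-\log|\vp|\big)\Big)
\]
is integrable near $t$, with $r=p$ and the upper sign in the first case, and with $r=p'$ and the lower sign in the second. So the means of the exponential factor over the arcs $I_n$ are bounded for large $n$. By Jensen's inequality, $u\in X_M^\pm$ for some $M$.
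\end{proof}

\begin{proposition}\label{P:Fred}
Let $\vp$ be admissible with $1/\vp\in L^\infty$. Assume $E=E_0\cup E_\infty$, where $\vp$ is bounded on at least one side of each $t\in E_0$, and for some $\ve>0$ we have $|\vp(z)|\geq|z-t|^{-\ve}$ near each $t\in E_\infty$. Then $T_\vp$ is Fredholm if and only if $\be_t-1/p\notin\BZ$ for all $t\in E_0$.
\end{proposition}

\begin{proof}[\bf Proof]
Suppose $\be_t-1/p\in\BZ$ for some $t\in E_0$. Apply Lemma \ref{L:Baire} with an arc $J$ on which $\vp$ is bounded. We obtain $u_j\to0$ in $X$ such that no $T_{\vp e^{iu_j}}$ is Fredholm. Since $\|\vp e^{iu_j}-\vp\|_\infty\to0$, the operator $T_\vp$ is not Fredholm either.

For the converse we use the following case of the Gohberg--Krupnik theorem (\cite[Chapter 9]{GK}, \cite[Chapter 5]{BS}): \emph{if $\psi$ is unimodular and continuous apart from finitely many jumps, and $\psi(t-)/\psi(t+)\neq e^{2\pi i/p}$ for all $t$, then $T_\psi$ is Fredholm on $H^p$.}

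Assume $\be_t-1/p\notin\BZ$ for all $t\in E_0$. Choose $0<\eta<\ve/2$ such that $\be_t+\eta-1/p\notin\BZ$ for all $t\in E_\infty$, and put
\[
a_1=b\prod_{t\in E_\infty}e_t^{-\eta},\qquad a_2=b\prod_{t\in E_\infty}e_t^{\eta},\qquad
\psi=\ov{a_1}\vp a_2=\exp\Big(i\vt+i\eta\sum_{t\in E_\infty}\vt_t\Big).
\]
The outer functions $a_1$ and $a_2$ are bounded, by the lower bounds on $|\vp|$. The quoted theorem shows that $T_\psi$ is Fredholm.

Let $h\in H^p$ be such that $T_{\ov{a_1}}h=T_\psi x$ for some $x\in H^p$. Then $\psi x-\ov{a_1}h\in N^-$. Dividing by $\ov{a_1}$ gives $\vp a_2x-h\in N^-$, that is, $T_\vp(a_2x)=h$. So $\Ran(T_\vp)$ contains the inverse image of $\Ran(T_\psi)$ under $T_{\ov{a_1}}$, which has finite codimension. The kernel of $T_\vp$ has finite dimension by Lemma \ref{L:ker}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main2}]
Adding a point of continuity to $E$ changes nothing, so assume $E\neq\emptyset$. By Theorem \ref{T:main1}(i) it suffices to consider $\la\notin\cR(\om)$. Put $\vp=\om-\la$. Then $1/\vp$ is bounded. The function $\vp/|\vp|$ has one-sided limits on $E$, equal to $(\om(t\pm)-\la)/|\om(t\pm)-\la|$ in case (a) and to $d(t\pm)$ in case (b). By the upper bound in \eqref{Growth}, $\vp$ is admissible. By the lower bound, Proposition \ref{P:Fred} applies, with $E_\infty$ the set of two-sided poles.

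Now $e^{2\pi i\be_t}$ is the limit of $\vp/|\vp|$ at $t-$ divided by its limit at $t+$. So for $t\in E_0$ the condition $\be_t-1/p\in\BZ$ says precisely that $\la\in\cA_t$. This proves the formula. If $\om$ is continuous as a map into the sphere, then all $\cA_t$ are empty and $\cR(\om)=\om(\BT)\cap\BC$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main3}]
The symbol $\vp=\om-\la$ is admissible. We proceed in four steps.

\smallskip
\paragraph{\it Step 1. The kernel}
The function $v$ is H\"older continuous, so $\wtil v$ is bounded. Thus $g_0^{\pm1}$ and $m_0^{\pm1}$ are bounded away from $E$, and at the points $te^{\pm i\theta}$ near $t\in E$ we have
\[
|g_0|\asymp\theta^{-\be_t-\al_t^\pm/2},\qquad|m_0|\asymp\theta^{\be_t-\al_t^\pm/2}.
\]
For an integer $k$, it follows that $e_t^kg_0\in L^p$ near $t$ if and only if $k>\be_t+\al_t/2-1/p$. So $k_t$ is given by \eqref{kl}, and $K=\ka^+$. Lemma \ref{L:ker} now gives the dimension of the kernel.

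Likewise, $e_t^{-k}m_0\in L^{p'}$ near $t$ if and only if $k<\be_t-\al_t/2+1/p'$, that is, $k\leq l_t$. Hence a polynomial $r$ satisfies $mr\in H^{p'}$ if and only if it vanishes to order at least $\max\{k_t-l_t,0\}$ at each $t\in E$. The space
\[
Z=m\cP_{K-1}\cap H^{p'}
\]
therefore has dimension $\max\{\ka^-,0\}$. In the next two steps we show that $Z$ is the annihilator of $\Ran(T_\vp)$.

\smallskip
\paragraph{\it Step 2. The annihilator is contained in $Z$}
Write $1/m=\sum c_iz^i\in N^+$. For $j\geq\max\{K,0\}$ we have $\vp z^{j-K}g=z^j/\ov m$. By \eqref{Taylor}, the polynomial $h_j=\sum_{i\leq j}\ov{c_i}z^{j-i}$ is in the range. For $f\in H^{p'}$, the number $\ov{\langle h_j,f\rangle}$ is the $j$-th Taylor coefficient of $f/m$. So if $f$ annihilates the range, then $f/m\in\cP_{K-1}$.

\smallskip
\paragraph{\it Step 3. $Z$ is contained in the annihilator}
Let $f=mr\in Z$ with $r\in\cP_{K-1}$, and let $\vp x=h+y$ with $x,h\in H^p$ and $y\in N^-$. Put $r^*=z^K\ov r$, which is a polynomial vanishing at $0$, and put $u=h\ov f\in L^1$. Multiplying by $\ov f$ and using \eqref{gm}, we get $r^*x/g=u+y\ov f$. By \eqref{Kolm},
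\[
F:=r^*x/g-\BP u=(u-\BP u)+y\ov f\in N^+\cap N^-,\qquad F(0)=-\langle h,f\rangle .
\]
So it suffices to prove that $F=0$.

Choose a nonzero polynomial $q$ with all its roots in $E$ such that $q/g$ and $qf$ are bounded. Then $qu\in L^p$, and $q\BP u-\BP(qu)$ is a polynomial. Hence $qF\in L^p$. By Lemma \ref{L:rat}, $F$ is a strictly proper rational function with all its poles in $E$. If $F\neq0$, it has a pole at some $t\in E$.

Choose a side of $t$ on which $\al_t^\pm=\al_t$. Let $J_\delta$ be the arc on that side at angular distance between $\delta$ and $2\delta$ from $t$. For some $c>0$ and all small $\delta$ we have $|F|\geq2c/\delta$ on $J_\delta$. Since $k_t-\be_t-\al_t/2\leq1/p'$, we also have $|1/g|\leq C\delta^{-1/p'}$ on $J_\delta$. By H\"older's inequality,
\[
\int_{J_\delta}|r^*x/g|\leq C'\|x\|_{L^p(J_\delta)}\to0\qquad(\delta\downarrow0).
\]
Thus the part of $J_\delta$ where $|r^*x/g|\geq c/\delta$ has measure $o(\delta)$. By \eqref{Kolm}, so has the part where $|\BP u|\geq c/\delta$. But these two parts cover $J_\delta$, which has length $\delta$. This contradiction shows that $F=0$, and the formula for the codimension follows.

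\smallskip
\paragraph{\it Step 4. Fredholmness and the parts of the spectrum}
If some $\al_t$ is positive, then $1/\vp\notin L^\infty$ and $T_\vp$ is not Fredholm. Assume $\al_t\leq0$ for all $t$. Then Proposition \ref{P:Fred} applies, with $E_0=\{t\in E\mid\al_t=0\}$. By \eqref{kl}, the inequality $l_t\geq k_t$ always holds when $\al_t<0$, and for $\al_t=0$ it holds precisely when $\be_t-1/p\notin\BZ$. So $T_\vp$ is Fredholm if and only if $\ka^-=\ka^+$.

Finally, $\ka^-\leq\ka^+$, so $T_\vp$ is injective whenever its range is not dense. This gives the criteria for $\si_{\rm p}(T_\om)$ and $\si_{\rm r}(T_\om)$. If $\ka^-\leq0\leq\ka^+$, then $T_\vp$ is injective with dense range. In that case $\la\in\rho(T_\om)$ if $T_\vp$ is Fredholm, and $\la\in\si_{\rm c}(T_\om)$ otherwise.
\end{proof}

\section{The essential spectrum may be larger than $\om(\BT)$}\label{S:Sharp}

The symbols in this section are continuous maps from $\BT$ to the Riemann sphere with a single pole, at $1$. They satisfy all hypotheses of Theorem \ref{T:main2} except for one of the two inequalities in \eqref{Growth}.

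\begin{example}
Let $M:\BT\setminus\{1\}\to[1,\infty)$ be any continuous function such that
\[
M(z)\to\infty\quad\mbox{and}\quad\frac{\log M(z)}{\log(1/|z-1|)}\to0\qquad(z\to1).
\]
Then there is a symbol $\om$, continuous on $\BT\setminus\{1\}$, such that $|\om|=M$, the function $\om/|\om|$ has one-sided limits at $1$, and
\[
0\in\si_\ess(T_\om)\setminus\cR(\om).
\]

Indeed, $\vp=Me^{i\vt_1/p}$ is admissible with $E=\{1\}$ and $\be_1=1/p$. By Lemma \ref{L:Baire} there is a real $u\in C(\BT)$ for which $T_{\vp e^{iu}}$ is not Fredholm. Take $\om=\vp e^{iu}$.\hfill$\Box$
\end{example}

\begin{example}
Let $\om\in\cL$ be continuous on $\BT\setminus\{1\}$, let $\om/|\om|$ have one-sided limits at $1$, and assume that
\[
\frac{\log|\om(z)|}{\log(1/|z-1|)}\to\infty\qquad(z\to1).
\]
One such symbol is $\exp(|z-1|^{-1/2})$. Then $\si_\ess(T_\om)=\BC$.

By Theorem \ref{T:main1}(i) we need only consider $\la\notin\cR(\om)$. For $\vp=\om-\la$ we have $\log|\vp|\in L^1$, so the factorization \eqref{g0m0} is still available. Now $|b|=|\vp|^{-1/2}$ tends to zero at $1$ faster than any power. Hence $x_N=g_0(1-z)^{-N}\in H^p$ for every $N\geq1$. Moreover, $\vp x_N=(1-z)^{-N}/\ov{m_0}\in N^-$. So the kernel of $T_{\om-\la}$ has infinite dimension.\hfill$\Box$
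\end{example}

\section{A parametric example}

For rational symbols the parts of the spectrum do not depend on $p$. We conclude with a family of symbols for which they do, although the essential spectrum does not.

\begin{example}
For $0<\ga<2$ let
\[
\om(z)=\Big(\frac{1+z}{1-z}\Big)^\ga,\qquad S=\om(\BD)=\{\la\neq0\mid|\arg\la|<\ga\pi/2\},
\]
and put $n=\lceil\ga-1/p'\rceil\in\{0,1,2\}$. Then $\si_\ess(T_\om)=\partial S$. The index is $n-1$ on $S$ and $n$ on $\BC\setminus\ov S$. The nonzero points are distributed over the parts of the spectrum as follows.
\[
\begin{array}{l|ccc}
 & S & \partial S\setminus\{0\} & \BC\setminus\ov S\\ \hline
0<\ga\leq1/p' & \si_{\rm r} & \si_{\rm c} & \rho\\
1/p'<\ga\leq1+1/p' & \rho & \si_{\rm c} & \si_{\rm p}\\
1+1/p'<\ga<2 & \si_{\rm p} & \si_{\rm p} & \si_{\rm p}
\end{array}
\]
The point $0$ is in $\si_{\rm p}(T_\om)$ if $\lfloor\ga+1/p'\rfloor<n$, and in $\si_{\rm c}(T_\om)$ otherwise.

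The essential spectrum is given by Theorem \ref{T:main2}. For the other claims, note that $\om-\la$ is of power type for every $\la$. Let first $\la\notin S$. Then $\om-\la$ has no zeroes in $\BD$, and we take for $\vt$ the boundary values of a continuous argument on $\BD$. At $t=1$ this gives $\al_1=-\ga$ and $\be_1=-\ga/2$, so $k_1=-n$ and $l_1=0$.

For $\la\notin\ov S$ there are no other singular points, and $\ka^\pm=-n$. For $\la\in\partial S\setminus\{0\}$ there is also a simple zero $t\in\BT$, with $\al_t=1$ and $\be_t=1/2$. Then $k_t=1$ and $l_t=0$, so $\ka^+=1-n$ and $\ka^-=-n$. For $\la=0$ the zero is at $t=-1$, with $\al_t=\ga$ and $\be_t=\ga/2$. Then $\ka^+=\lfloor\ga+1/p'\rfloor-n$ and $\ka^-=-n$. Finally, for $\la\in S$ the function $\om-\la$ has one zero in $\BD$, so that $\be_1=1-\ga/2$ and $\ka^\pm=1-n$. All claims now follow from Theorem \ref{T:main3}.\hfill$\Box$
\end{example}

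\end{document}
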